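\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\bb}{\mathbb}
\newcommand{\rest}{\restriction}
\newcommand{\tri}{\vartriangleleft}

\begin{document}

\title{Patterns of Bounded Stationary Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For regular cardinals $\kappa<\theta<\lambda$, let $\Refl(\kappa,\theta,\lambda)$ say that every stationary subset of $S^\lambda_\kappa$ reflects at an ordinal of cofinality $\theta$. We isolate a finitary closure property of the class of triples for which this holds. Using a proper class of supercompact cardinals, we show that it is the only constraint below the first weakly inaccessible cardinal, even if all failures of reflection are required to be dense. In particular, it is consistent that, for every singular $\mu$, all stationary subsets of $\mu^+$ reflect, while every stationary subset of $S^{\mu^+}_\kappa$ has a stationary subset that reflects only at cofinalities below $\kappa^{+\omega}$. This bound is optimal. Our results answer two questions of Lambie-Hanson.
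\end{abstract}

\maketitle

\section{Introduction}

When a stationary set reflects, one can ask at which cofinalities it does so. The question is especially interesting at successors of singular cardinals, where all stationary sets can reflect and infinitely many cofinalities are available. In this paper, we extend work of Cummings and Lambie-Hanson \cite{clh} and of Lambie-Hanson \cite{lh} by determining which answers are possible. We first fix our terminology and describe the earlier results.

We follow \cite{jech} for basic notation. Thus $S^\lambda_\kappa$ is the set of $\alpha<\lambda$ of cofinality $\kappa$, and $S^\lambda_{<\kappa}$ and $S^\lambda_{>\kappa}$ are defined analogously. We count $0$ as a non-limit ordinal. A poset is \emph{$\theta$-closed} if its decreasing sequences of length less than $\theta$ have lower bounds. When we say that two models have the same $\theta$-sequences, or that a poset adds none, we mean sequences of ordinals.

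\begin{definition}
Let $\lambda$ be a regular, uncountable cardinal.
\begin{enumerate}
\item A set of ordinals $S$ \emph{reflects at $\alpha$} if $\cf(\alpha)>\omega$ and $S\cap\alpha$ is stationary in $\alpha$. $\Refl(\lambda)$ says that each stationary $S\subseteq\lambda$ reflects at some $\alpha<\lambda$.
\item For regular $\kappa<\theta<\lambda$, $\Refl(\kappa,\theta,\lambda)$ says that each stationary $S\subseteq S^\lambda_\kappa$ reflects at some $\alpha\in S^\lambda_\theta$.
\item For singular $\mu$, a set $S\subseteq\mu^+$ \emph{reflects at arbitrarily high cofinalities} if the cofinalities of its reflection points below $\mu^+$ are unbounded in $\mu$. \emph{Bounded stationary reflection} holds at $\mu^+$ if $\Refl(\mu^+)$ holds and some stationary subset of $\mu^+$ fails to reflect at arbitrarily high cofinalities.
\end{enumerate}
\end{definition}

Answering a question of Eisworth, Cummings and Lambie-Hanson \cite{clh} showed that bounded stationary reflection is consistent. The following global version appears in \cite{lh}.

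\begin{theorem}[Lambie-Hanson]\label{old}
Relative to a proper class of supercompact cardinals, it is consistent that, for all singular $\mu>\aleph_\omega$, $\Refl(\mu^+)$ holds and some stationary subset of $S^{\mu^+}_\omega$ reflects at no ordinal of cofinality greater than $\aleph_\omega$.
\end{theorem}

A dense version is also proven in \cite{lh}, at the single cardinal $\aleph_{\omega\cdot2+1}$ and for stationary sets concentrating on cofinalities below $\aleph_\omega$. Two of the questions closing that paper are the following. Can $\Refl(\aleph_{\omega^2+1})$ hold while \emph{every} stationary subset of $\aleph_{\omega^2+1}$ has a stationary subset that fails to reflect at arbitrarily high cofinalities? Can $\Refl(\aleph_{\omega\cdot2+1})$ hold while some stationary subset of $S^{\aleph_{\omega\cdot2+1}}_\omega$ reflects at no cofinality \emph{below} $\aleph_\omega$?

These are questions about the relation $\Refl(\kappa,\theta,\lambda)$ and its dense failure. Cummings and Shelah \cite{cs} realized several patterns of this relation among $\aleph_0,\ldots,\aleph_3$. They also recorded two ZFC implications, for regular $\kappa<\sigma<\theta<\lambda$:
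\begin{align*}
\Refl(\kappa,\sigma,\lambda)\wedge\Refl(\sigma,\theta,\lambda)&\Longrightarrow\Refl(\kappa,\theta,\lambda),\\
\Refl(\kappa,\theta,\lambda)\wedge\Refl(\kappa,\sigma,\theta)&\Longrightarrow\Refl(\kappa,\sigma,\lambda).
\end{align*}
Friedman and Levine \cite{fl} proved, from one supercompact cardinal, an Easton-style theorem on the class of $\lambda$ for which all stationary subsets of $S^\lambda_{\aleph_n}$ reflect, where $n$ is fixed in advance. We prove such a theorem for the full ternary relation. The two implications above turn out not to be the only constraints, and the right notion is the following.

\begin{definition}
Let $K$ be a class of ordinals, and let $R$ be a class of increasing triples from $K$.
\begin{enumerate}
\item If $\kappa<\lambda$, a \emph{path from $\kappa$ to $\lambda$} is a finite subset of $K$ with least element $\kappa$ and greatest element $\lambda$.
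\item A \emph{move} changes a path either by deleting an element other than the two endpoints, or by inserting some $\tau$ between consecutive elements $\sigma<\rho$, provided that $(\sigma,\tau,\rho)\in R$.
\item $R$ is \emph{closed} if $(\kappa,\theta,\lambda)\in R$ whenever $\{\kappa,\theta,\lambda\}$ can be reached from $\{\kappa,\lambda\}$ by finitely many moves.
\end{enumerate}
\end{definition}

In ZFC, the class of triples for which $\Refl(\kappa,\theta,\lambda)$ holds is closed (Proposition \ref{zfc}). Our main result is the converse.

\begin{theorem}\label{main}
Assume GCH, and suppose that there is a proper class of supercompact cardinals but no regular limit of supercompact cardinals. Let $R_0$ be a closed class of increasing triples of non-limit ordinals. Then there is a class forcing extension in which GCH holds, every uncountable limit cardinal is singular, and the following are true, where $R=\{(\aleph_{i_0},\aleph_{i_1},\aleph_{i_2})\mid(i_0,i_1,i_2)\in R_0\}$.
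\begin{enumerate}
\item For all regular $\kappa<\theta<\lambda$, $\Refl(\kappa,\theta,\lambda)$ holds iff $(\kappa,\theta,\lambda)\in R$.
\item For all regular $\kappa<\lambda$, every stationary $S\subseteq S^\lambda_\kappa$ has a stationary subset $T$ such that $(\kappa,\cf(\alpha),\lambda)\in R$ whenever $T$ reflects at $\alpha<\lambda$.
\item For all regular $\theta<\lambda$ with $\theta>\omega$, any $\theta$ many stationary sets, each contained in $S^\lambda_\kappa$ for some $\kappa$ with $(\kappa,\theta,\lambda)\in R$, reflect at a common ordinal in $S^\lambda_\theta$.
\end{enumerate}
\end{theorem}

The hypotheses are those used for Theorem \ref{old}: GCH can be forced, and the universe can be cut at the least regular limit of supercompact cardinals, if there is one. Theorem \ref{old} and positive answers to both questions follow by choosing $R_0$ appropriately.

Section \ref{prelim} contains preliminaries. In Section \ref{types}, we attach to each stationary set a \emph{type}, which records its iterated reflection, and prove the ZFC half of the characterization. In Section \ref{labelsect}, we introduce the forcing that adds sets of prescribed type. In Section \ref{global}, we prove Theorem \ref{main} and show that, in our model, every stationary set has subsets of all the types that ZFC allows. In Section \ref{bounded}, we derive the applications to bounded stationary reflection.

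\section{Approachability and forcing preliminaries}\label{prelim}

\begin{definition}
Let $\lambda$ be regular and uncountable, and let $\vec a=\langle a_\beta\mid\beta<\lambda\rangle$ be a sequence of bounded subsets of $\lambda$. A limit ordinal $\alpha<\lambda$ is \emph{approachable} with respect to $\vec a$ if it has a cofinal subset of order type $\cf(\alpha)$ whose proper initial segments all lie in $\{a_\beta\mid\beta<\alpha\}$. We write $B\in I[\lambda]$ if, for some $\vec a$, all but non-stationarily many elements of $B$ are approachable. For singular $\mu$, $AP_\mu$ says that $\mu^+\in I[\mu^+]$.
\end{definition}

See \cite{eisworth} for background. If $\lambda=\nu^+$ and $\nu^{<\nu}=\nu$, then any enumeration of $[\lambda]^{<\nu}$ witnesses that $\lambda\in I[\lambda]$. We use approachability through the following standard lemma, in which $\Theta$ is a large regular cardinal and $<_\Theta$ well-orders $H(\Theta)$.

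\begin{lemma}\label{chains}
Suppose that $\kappa<\lambda$ are regular, $2^{<\kappa}<\lambda$, $S^\lambda_\kappa\in I[\lambda]$, $T\subseteq S^\lambda_\kappa$ is stationary, and $x\in H(\Theta)$. There is a continuous, increasing chain $\langle M_\eta\mid\eta\le\kappa\rangle$ of elementary substructures of $(H(\Theta),\in,<_\Theta)$ such that:
\begin{enumerate}
\item $x,\kappa,\lambda\in M_0$, and always $|M_\eta|<\lambda$ and $\alpha_\eta:=M_\eta\cap\lambda\in\lambda$;
\item $\langle M_{\eta'}\mid\eta'\le\eta\rangle\in M_{\eta+1}$ for all $\eta<\kappa$;
\item $\alpha_\kappa\in T$.
\end{enumerate}
If $c$ is club in $\kappa$, the subchain indexed by $c\cup\{\kappa\}$ has the same properties.
\end{lemma}

\begin{proof}
By (1), each element of $M_0$ of size less than $\lambda$ is a subset of $M_0$. In particular, all bounded subsets of $\kappa$ are in $M_0$, which gives the last assertion.

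Build a chain $\langle N_\beta\mid\beta<\lambda\rangle$ satisfying (1) and (2), with a witness $\vec a$ to $S^\lambda_\kappa\in I[\lambda]$ in $N_0$. Choose an approachable $\alpha\in T$ with $N_\alpha\cap\lambda=\alpha$, and let $\langle\beta_\eta\mid\eta\le\kappa\rangle$ enumerate the closure of a cofinal set witnessing its approachability. For each $\eta<\kappa$, the sequence $\langle N_{\beta_{\eta'}}\mid\eta'\le\eta\rangle$ lies in $N_\alpha$. Hence there is a club $c\subseteq\kappa$ such that it lies in $N_{\beta_{\eta^*}}$ whenever $\eta<\eta^*$ are in $c$. The models $N_{\beta_\eta}$ for $\eta\in c\cup\{\kappa\}$ are as required.
\end{proof}

A poset is \emph{$\beta$-strategically closed} if Player II, who moves at even and limit stages, has a strategy ensuring that a decreasing sequence can be played for $\beta$ stages. The following strengthening is convenient for lifting embeddings.

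\begin{definition}
Let $\theta$ be regular, and let $D$ assign a dense open subset of $\bb P$ to each sequence of conditions of length less than $\theta$. A decreasing sequence $\vec p$ of length at most $\theta$ is \emph{$D$-fast} if $p_i\in D(\vec p\rest i)$ for every $i$. $\bb P$ is \emph{$\theta$-complete} if, for some $D$, every $D$-fast sequence has a lower bound.
\end{definition}

A $\theta^+$-closed poset is $\theta$-complete, and so is a product of two $\theta$-complete posets. A $\theta$-complete poset is $(\theta+1)$-strategically closed, since Player II can make her own moves $D$-fast. In particular, it adds no $\theta$-sequences.

\begin{lemma}\label{fast}
Suppose that $D$ witnesses that $\bb R$ is $\theta$-complete and that $G$ is $\bb R$-generic over $V$. In $V[G]$, let $\bb C$ consist of the $D$-fast sequences from $G$ of length less than $\theta$, ordered by end-extension. Then $\bb C$ is $\theta$-closed and adds a $D$-fast sequence of length $\theta$ that generates $G$. Moreover, $\bb R*\dot{\bb C}$ has a dense $\theta$-closed subset of size at most $|\bb R|^{<\theta}$.
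\end{lemma}

\begin{proof}
By distributivity, the conditions of $\bb C$ lie in $V$, and any fewer than $\theta$ elements of $G$ have a lower bound in $G$. So any $s\in\bb C$ can be continued by an element of $G\cap D(s)$ below a given element of $G$. Closure is witnessed by unions. The pairs $(p,\check s)$ in which $s$ is a $D$-fast sequence of length less than $\theta$ with last term $p$ form the required dense set.
\end{proof}

We next recall Shelah's forcing for $AP_\mu$. Suppose that $\mu$ is a singular strong limit cardinal and $\lambda=\mu^+=2^\mu$. Fix an enumeration $\vec a$ of $[\lambda]^{<\mu}$. Let $\bb A_\lambda$ consist of the closed, bounded subsets of $\lambda$ whose limit points are all approachable with respect to $\vec a$, ordered by end-extension.

\begin{lemma}\label{ap}
$\bb A_\lambda$ is $\theta$-complete for every regular $\theta<\mu$. Hence it adds no $\mu$-sequences and forces $AP_\mu$.
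\end{lemma}

\begin{proof}
Given a sequence $s$ of conditions, let $y$ be the set of their maxima. Let $D(s)$ be the set of $c$ such that $\max(c)>\sup(y)$ and every subset of $y$ appears in $\vec a\rest\max(c)$. The supremum of the maxima along a $D$-fast sequence of limit length is approachable, so adding it to the union gives a lower bound.
\end{proof}

We also use the following standard facts (see \cite{cummings}), along with the preservation of stationary subsets of a regular $\theta$ by $\theta$-closed forcing. The second fact is a form of Easton's lemma, proven by building a maximal antichain of $\bb P$ along a run of the game on $\bb U$.

\begin{fact}\label{absorb}
If $\theta$ is regular, $|\chi|^{<\theta}=|\chi|\ge\theta$, and $\bb P$ is $\theta$-closed of size at most $|\chi|$, then $\bb P\times\Coll(\theta,\chi)$ is forcing equivalent to $\Coll(\theta,\chi)$.
\end{fact}

\begin{fact}\label{easton}
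Suppose that $\rho$ is regular and uncountable, $\bb P$ is $\rho$-c.c., $\bb U$ is $\rho$-strategically closed, and $\dot\alpha$ is a $\bb P\times\bb U$-name for an ordinal. Then densely many $t\in\bb U$ admit a set $Y$ of size less than $\rho$ such that $(r,t)\Vdash\dot\alpha\in Y$ for all $r\in\bb P$.
\end{fact}

\section{Reflection types}\label{types}

In this section, $K$ is the class of infinite regular cardinals and $R$ is a class of increasing triples from $K$.

\begin{definition}
A \emph{label for $(\kappa,\lambda)$} is a non-empty set of paths from $\kappa$ to $\lambda$ that is closed under moves. If $F$ is a label for $(\kappa,\lambda)$ and $F'$ is a label for $(\kappa',\lambda)$, then $F\tri F'$ means that $\kappa<\kappa'$ and $\{\kappa\}\cup s\in F$ for all $s\in F'$.
\end{definition}

Every label for $(\kappa,\lambda)$ contains $\{\kappa,\lambda\}$, so intersections of such labels are labels. We denote the least one by $\bot_{\kappa,\lambda}$ and the greatest one, which contains all paths, by $\top$. Note that $\top\tri F'$ whenever $\kappa<\kappa'$. Also, $R$ is closed iff $\{\kappa,\theta,\lambda\}\in\bot_{\kappa,\lambda}$ always implies $(\kappa,\theta,\lambda)\in R$.

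Suppose now that $Y$ is a set of ordinals of cofinality $\kappa$. For finite $s\subseteq K$ with least element $\kappa$, define $Y^s$ recursively. Let $Y^{\{\kappa\}}=Y$ and, for $\sigma>\max(s)$, let
\[
Y^{s\cup\{\sigma\}}=\{\alpha\mid\cf(\alpha)=\sigma\text{ and }Y^s\text{ reflects at }\alpha\}.
\]
These sets transfer along continuous maps. That is, if $\theta>\kappa$ is regular, $e$ is increasing and continuous on $\theta+1$, and $\bar Y=\{i\in S^\theta_\kappa\mid e(i)\in Y\}$, then induction on $|s|$ gives
\begin{equation}\label{transfer}
i\in\bar Y^s\iff e(i)\in Y^s\qquad\text{for all limit }i\le\theta.
\end{equation}

\begin{definition}
If $\kappa<\lambda$ are regular and $S\subseteq S^\lambda_\kappa$, the \emph{type} of $S$, denoted $\tp(S)$, is the set of paths $s$ from $\kappa$ to $\lambda$ such that $\lambda\in S^s$.
\end{definition}

\begin{proposition}\label{zfc}
Let $R$ be the class of all triples for which $\Refl(\kappa,\theta,\lambda)$ holds. Then the type of every stationary $S\subseteq S^\lambda_\kappa$ is a label, and $R$ is closed.
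\end{proposition}

\begin{proof}
Let $\sigma<\tau<\rho$ be regular, and let $Y$ consist of ordinals of cofinality $\sigma$. A club that has a reflection point of $Y$ among its limit points meets $Y$, so $Y^{\{\sigma,\tau,\rho\}}\subseteq Y^{\{\sigma,\rho\}}$. Now suppose that $\Refl(\sigma,\tau,\rho)$ holds. By intersecting with clubs, we see that every stationary subset of $S^\rho_\sigma$ reflects at stationarily many points of $S^\rho_\tau$. By (\ref{transfer}), $Y^{\{\sigma,\rho\}}\subseteq Y^{\{\sigma,\tau,\rho\}}$.

Since $Y^s$ is monotone in $Y$, it follows that $S^s\subseteq S^t$ whenever $t$ arises from $s$ by a move. So $\tp(S)$ is a label. If $\{\kappa,\theta,\lambda\}\in\bot_{\kappa,\lambda}$, this path is in the type of every stationary subset of $S^\lambda_\kappa$, so $\Refl(\kappa,\theta,\lambda)$ holds.
\end{proof}

\begin{remark}
Write $lmn$ for $\Refl(\aleph_l,\aleph_m,\aleph_n)$. Then $025$, $012$, $245$, and $134$ together imply $035$, as shown by the moves
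\[
\{0,5\}\to\{0,2,5\}\to\{0,1,2,5\}\to\{0,1,2,4,5\}\to\{0,1,4,5\}\to\{0,1,3,4,5\},
\]
followed by two deletions. The two implications from \cite{cs} yield only $015$ and $045$.
\end{remark}

We return to an arbitrary $R$. Fix regular $\theta<\lambda$, and let $\kappa<\theta$. If $\bar F$ is a label for $(\kappa,\theta)$, let $\bar F^\uparrow$ be the least label for $(\kappa,\lambda)$ containing $s\cup\{\lambda\}$ for all $s\in\bar F$. If $F$ is a label for $(\kappa,\lambda)$, let $F^\downarrow$ be the set of paths $s$ from $\kappa$ to $\theta$ with $s\cup\{\lambda\}\in F$. The relevant $\theta$ and $\lambda$ will always be clear from context.

\begin{lemma}\label{labels}
Let $\kappa<\kappa'<\theta$. Let $F,F',\bar F,\bar F'$ be labels for $(\kappa,\lambda)$, $(\kappa',\lambda)$, $(\kappa,\theta)$, $(\kappa',\theta)$, respectively. (In the clauses not mentioning $F'$ or $\bar F'$, only $\kappa<\theta$ is assumed.)
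\begin{enumerate}
\item $F^\downarrow$ is empty or a label, and it is non-empty if $(\kappa,\theta,\lambda)\in R$. Also, $\bar F^\uparrow\subseteq F$ iff $\bar F\subseteq F^\downarrow$.
\item If $F\tri F'$ and $(F')^\downarrow\ne\emptyset$, then $F^\downarrow\neq\emptyset$ and $F^\downarrow\tri(F')^\downarrow$.
\item If $\bar F\tri\bar F'$ and $\bar F^\uparrow\subseteq F$, then $F\tri(\bar F')^\uparrow$.
\item If $F^\downarrow\ne\emptyset$, then $F\tri\bot_{\theta,\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A move remains legal if a new element is added above or below the path. This gives (1), and (2) is immediate from the definitions. It also shows that, for any $\sigma>\kappa$, the set of paths $t$ from $\sigma$ to $\lambda$ with $\{\kappa\}\cup t\in F$ is closed under moves. So it suffices to check (3) and (4) on the paths generating the right-hand sides. For $s\in\bar F'$, we have $\{\kappa\}\cup s\in\bar F$ and hence $\{\kappa\}\cup s\cup\{\lambda\}\in F$, which gives (3). If $F^\downarrow\neq\emptyset$, then $\{\kappa,\theta,\lambda\}\in F$, which gives (4).
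\end{proof}

\begin{definition}
Let $\lambda$ be regular and uncountable, and let $\gamma\le\lambda$. A \emph{$\lambda$-labelling of $\gamma$} is a function $L$ assigning to each limit $\beta<\gamma$ a label for $(\cf(\beta),\lambda)$. It is \emph{coherent at $\alpha$} if either $\cf(\alpha)=\omega$ or $L(\beta)\tri L(\alpha)$ for club many $\beta<\alpha$. It is \emph{coherent} if it is coherent at every limit $\alpha<\gamma$.
\end{definition}

\begin{lemma}\label{upper}
Suppose that $L$ is a coherent $\lambda$-labelling of $\lambda$ with constant value $F$ on $T\subseteq S^\lambda_\kappa$. If $\max(s)<\lambda$ and $T^s\neq\emptyset$, then $s\cup\{\lambda\}\in F$. In particular, $\tp(T)\subseteq F$.
\end{lemma}

\begin{proof}
We show by induction on $|s|$ that $s\cup t\in F$ whenever $\alpha\in T^s$ and $t\in L(\alpha)$. This is clear for $s=\{\kappa\}$. If $\alpha\in T^{s\cup\{\sigma\}}$, choose $\beta\in T^s\cap\alpha$ with $L(\beta)\tri L(\alpha)$. For $t\in L(\alpha)$, we have $\{\max(s)\}\cup t\in L(\beta)$. So $s\cup t\in F$, and $\sigma\in t$. Finally, take $t=\{\cf(\alpha),\lambda\}$.
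\end{proof}

\section{Adding labellings}\label{labelsect}

In this section, we assume GCH, fix $R$, and let $\lambda$ be a successor cardinal. For a set $X$ of ordinals, conditions in $\bb Q_\lambda(X)$ are triples $q=(\gamma^q,u^q,\langle L^q_\xi\mid\xi\in u^q\rangle)$ such that $\gamma^q<\lambda$, $u^q\in[X]^{<\lambda}$, and each $L^q_\xi$ is a coherent $\lambda$-labelling of $\gamma^q+1$. We call $\gamma^q$ the \emph{height} of $q$. Let $q\le p$ if:
\begin{enumerate}
\item $\gamma^q\ge\gamma^p$, $u^q\supseteq u^p$, and $L^q_\xi\supseteq L^p_\xi$ for all $\xi\in u^p$;
\item for every $\alpha\in(\gamma^p,\gamma^q]$ of uncountable cofinality, there is a \emph{single} club $c\subseteq\alpha$ such that $L^q_\xi(\beta)\tri L^q_\xi(\alpha)$ for all $\beta\in c$ and all $\xi\in u^p$.
\end{enumerate}
Clause (2) will let us control diagonal intersections. It plays the role of the clubs added by Cummings and Shelah \cite{cs} to keep diagonal unions from reflecting.

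A condition can be extended to any greater height, and to new coordinates, by using the label $\top$. Since $\lambda$ is a successor cardinal, each label is a set of size less than $\lambda$. Hence $\bb Q_\lambda(X)$ is unchanged in outer models with the same sequences of length less than $\lambda$. We identify $\bb Q_\lambda(1)$ with the poset of coherent $\lambda$-labellings of successor ordinals below $\lambda$, ordered by extension.

We also need a version with threads. Conditions in $\bb Q^+_\lambda(X)$ are pairs $(q,\langle t_\xi\mid\xi\in u^q\rangle)$ such that $q\in\bb Q_\lambda(X)$, each $t_\xi$ is a closed set with maximum $\gamma^q$, and $L^q_\xi(\beta)=\top$ for all limit $\beta\in t_\xi$. This set carries two preorders. The first, $\le$, compares only the first coordinates. The second, $\le^*$, requires in addition that each $t_\xi$ be end-extended.

\begin{lemma}\label{basic}
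\begin{enumerate}
\item If $X\cap Y=\emptyset$, then $\bb Q_\lambda(X\cup Y)$ is isomorphic to a dense subset of $\bb Q_\lambda(X)\times\bb Q_\lambda(Y)$.
\item $(\bb Q^+_\lambda(X),\le)$ is forcing equivalent to $\bb Q_\lambda(X)$. If $q\le p$ in $\bb Q^+_\lambda(X)$, there is $r\le^*p$ with $r\le q$.
\item $(\bb Q^+_\lambda(X),\le^*)$ is $\lambda$-closed.
\end{enumerate}
Thus $\bb Q_\lambda(X)$ is a projection of a $\lambda$-closed poset. It adds no sequences of length less than $\lambda$ and preserves stationary subsets of $\lambda$.
\end{lemma}

\begin{proof}
For (1), take the pairs of equal height. The orders agree because two clubs intersect in a club. For (2), every condition of successor height carries threads. To obtain $r$, keep the first coordinate of $q$ and use the threads of $p$ (empty at new coordinates) with the height of $q$ added.

For (3), let $\langle p_k\mid k<k^*\rangle$ be $\le^*$-decreasing, and let $\gamma$ be the supremum of the heights. If $\gamma$ is attained, take the union. Otherwise, take the union, give $\gamma$ the label $\top$ at each coordinate, and add $\gamma$ to each thread. For each $k$, the intersection of the resulting threads at the coordinates of $p_k$ is closed and contains the heights of all later conditions. If $\cf(\gamma)>\omega$, it therefore contains a club witnessing clause (2) at $\gamma$ for $p_k$, and with it coherence at $\gamma$.
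\end{proof}

For the rest of the section, let $\bb Q=\bb Q_\lambda(\lambda)$, and let $\theta<\lambda$ be a successor cardinal. Call $q\in\bb Q$ \emph{square} if $u^q=\gamma^q$. Square conditions are dense, and two compatible square conditions are comparable. The next lemma is immediate from the definition of the order.

\begin{lemma}\label{limit}
Let $\langle q_k\mid k<k^*\rangle$ be a decreasing sequence of square conditions, of limit length $k^*\le\theta$, whose heights strictly increase to $\gamma$. For $\xi<\gamma$, let $L_\xi$ be the union of the labellings $L^{q_k}_\xi$. Let $F$ be a label for $(\cf(\gamma),\lambda)$. Suppose that either $\cf(\gamma)=\omega$ or club many $\beta<\gamma$ satisfy $L_\xi(\beta)\tri F$ for all $\xi<\beta$. Then setting $L_\xi(\gamma)=F$ for all $\xi<\gamma$ yields a square lower bound.
\end{lemma}

We now give $\lambda$ cofinality $\theta$ in a way that respects the generic labellings. Collapsing along a club suited to a generic object, so that the combined forcing is closed, is a device used in \cite{cs}. Here the combined forcing is not closed, but it becomes closed once a generic $\theta$-labelling has been added.

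Let $U$ be the model in which we have been working, and let $W$ be an outer model with the same $\theta$-sequences. By Lemma \ref{basic}, $\bb Q$ is a projection of a poset that is $\theta^+$-closed in $W$, so it adds no $\theta$-sequences over $W$. Only ordinals of cofinality at most $\theta$ will matter, and all of these models agree about them.

\begin{lemma}\label{collapse}
Let $g$ be $\bb Q$-generic over $W$, with associated labellings $\langle L_\xi\mid\xi<\lambda\rangle$. Suppose that, in $W[g]$, $\lambda$ is regular and $S^\lambda_{<\theta}\in I[\lambda]$. Then some generic extension $W[g][E]$ contains an increasing, continuous, cofinal $e:\theta\to\lambda$ and a $\theta$-labelling $\bar L$ of $\theta$ with the following properties.
\begin{enumerate}
\item $\bar L$ is $\bb Q_\theta(1)$-generic over $W$, and $W[g][E]$ is an extension of $W[\bar L]$ by a $\theta$-closed poset of size at most $\lambda$.
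\item $g$ is generated by a decreasing $\theta$-sequence of square conditions of strictly increasing height, and $L_\xi(e(i))^\downarrow\ne\emptyset$ for all limit $i<\theta$ and all $\xi<e(i)$.
\item If $(\kappa,\theta,\lambda)\in R$ and $T\subseteq S^\lambda_\kappa$ is stationary in $W[g]$, then $e^{-1}[T]$ is stationary in $\theta$ in $W[g][E]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W[g]$, let $L^\Delta(\beta)=\bigcap_{\xi<\beta}L_\xi(\beta)$ for limit $\beta<\lambda$. Let $\bb E$ consist of the pairs $(d,\ell)$ such that, for some $\zeta<\theta$:
\begin{itemize}
\item $d:\zeta+1\to\lambda$ is increasing and continuous;
\item $\ell$ is a coherent $\theta$-labelling of $\zeta+1$;
\item $\ell(i)^\uparrow\subseteq L^\Delta(d(i))$ for all limit $i\le\zeta$.
\end{itemize}
We call $d(\zeta)$ the \emph{top} of $(d,\ell)$ and order $\bb E$ by extension. Let $E$ be $\bb E$-generic, and let $e$ and $\bar L$ be the unions of its first and second coordinates.

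Let $\bb B$ be the set of $(q,d,\ell)$ such that $q$ is square, $q$ forces that $(d,\ell)\in\dot{\bb E}$, and $\gamma^q$ is the top of $(d,\ell)$. It is dense in $\bb Q*\dot{\bb E}$: decide the second coordinate, pass to a sufficiently high square condition, and append its height to $d$. Also, $\bb B\in U$ and $|\bb B|\le\lambda$.

Suppose that $\langle(q_k,d_k,\ell_k)\mid k<k^*\rangle$ is a strictly decreasing sequence in $\bb B$ of limit length $k^*<\theta$. Let $\zeta$ be the union of the domains of the $d_k$, and let $\ell$ be \emph{any} coherent $\theta$-labelling of $\zeta+1$ extending all of the $\ell_k$. We claim that the sequence has a lower bound with third coordinate $\ell$. Let $d$ be the continuous extension of $\bigcup_k d_k$ to $\zeta+1$. If $\cf(\zeta)>\omega$, then $\ell(i)\tri\ell(\zeta)$ for club many $i<\zeta$. For such $i$ and all $\xi<d(i)$, Lemma \ref{labels}(3) shows that the label of $d(i)$ at coordinate $\xi$ is $\tri\,\ell(\zeta)^\uparrow$. Lemma \ref{limit}, applied with $F=\ell(\zeta)^\uparrow$, now gives $q$ such that $(q,d,\ell)$ is the desired bound.

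By the claim and recursion on the length, each $(q,d,\ell)\in\bb B$ has an extension whose third coordinate is any prescribed extension of $\ell$. So the third coordinate is a projection from $\bb B$ to $\bb Q_\theta(1)$. By the claim again, the quotient $\{(q,d,\ell)\in\bb B\mid\ell\subseteq\bar L\}$ is $\theta$-closed in $W[\bar L]$. This proves (1) and shows that $e$ has domain $\theta$ and is cofinal in $\lambda$. The $\bb B$-generic filter is linearly ordered in type $\theta$, and its first coordinates generate $g$. Together with the definition of $\bb E$, this proves (2).

For (3), work in $W[g]$. For $\beta<\lambda$, let $f(\beta)$ be the height of some $q\in g$ with $\beta\subseteq u^q$, and let $C^\Delta$ be the club of closure points of $f$. We check that $L^\Delta$ is coherent at each $\alpha\in C^\Delta$ with $\omega<\cf(\alpha)<\theta$. For each $\beta<\alpha$, clause (2) in the definition of the order gives a club of $\beta'<\alpha$ such that $L_\xi(\beta')\tri L_\xi(\alpha)$ for all $\xi<\beta$. Take the diagonal intersection of these clubs along a continuous cofinal sequence in $\alpha$ of length $\cf(\alpha)$. We obtain a club of $\beta'<\alpha$ such that $L_\xi(\beta')\tri L_\xi(\alpha)$ for all $\xi<\beta'$, and hence $L^\Delta(\beta')\tri L^\Delta(\alpha)$.

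Let $r_0\in\bb E$, and let $\dot C$ name a closed, unbounded subset of $\lambda$. It suffices to find an extension of $r_0$ forcing that $\dot C$ meets $T$. Take $\langle M_\eta\mid\eta\le\kappa\rangle$ as in Lemma \ref{chains}, with $\alpha_\kappa\in T$ and with all of these objects in $M_0$. Each $\alpha_\eta$ is in $C^\Delta$. Since $(\kappa,\theta,\lambda)\in R$, we have $L^\Delta(\alpha_\kappa)^\downarrow\neq\emptyset$. If $\kappa>\omega$, then coherence at $\alpha_\kappa$ and Lemma \ref{labels}(2) give club many $\eta<\kappa$ with $L^\Delta(\alpha_\eta)^\downarrow\ne\emptyset$. Passing to a subchain, we may assume that this holds for all limit $\eta\le\kappa$.

We define a decreasing sequence of conditions $r_\eta=(d_\eta,\ell_\eta)$, for $\eta\le\kappa$, with $d_\eta$ of domain $\zeta_\eta+1$. Let $r_{\eta+1}$ be the $<_\Theta$-least extension of $r_\eta$ that has top above $\alpha_\eta$ and forces some particular ordinal above $\alpha_\eta$ into $\dot C$. For limit $\eta$, let $\zeta_\eta=\sup_{\eta'<\eta}\zeta_{\eta'}$, take unions, and set
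\[
d_\eta(\zeta_\eta)=\alpha_\eta,\qquad\ell_\eta(\zeta_\eta)=L^\Delta(\alpha_\eta)^\downarrow.
\]
For $\eta<\kappa$, the construction through stage $\eta+1$ is definable in $M_{\eta+1}$. So the top of $r_{\eta+1}$ and the ordinal it forces into $\dot C$ lie in $(\alpha_\eta,\alpha_{\eta+1})$, and $d_\eta$ is continuous at limit stages. The labelling $\ell_\eta$ is coherent at $\zeta_\eta$ by the coherence of $L^\Delta$ at $\alpha_\eta$ and Lemma \ref{labels}(2). The last requirement on conditions holds by Lemma \ref{labels}(1). Thus $r_\kappa$ is a condition, and it forces that $\alpha_\kappa\in\dot C$.
\end{proof}

\section{Global patterns of reflection}\label{global}

In this section, we prove the following stronger form of Theorem \ref{main}. By Proposition \ref{zfc}, its last assertion cannot be improved.

\begin{theorem}\label{strong}
Under the hypotheses of Theorem \ref{main}, there is a class forcing extension that satisfies all of its conclusions and in which $AP_\mu$ holds for every singular $\mu$. Moreover, for all regular $\kappa<\lambda$ and every stationary $S\subseteq S^\lambda_\kappa$, the types of the stationary subsets of $S$ are exactly the labels contained in $\tp(S)$.
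\end{theorem}

\begin{proof}
Let $\langle\kappa_i\mid i\in\mathrm{On}\rangle$ be the continuous sequence such that $\kappa_0=\omega$, $\kappa_{i+1}=\kappa_i^+$ for limit $i$, and $\kappa_{i+1}$ is the least supercompact cardinal above $\kappa_i$ otherwise. For limit $i$, $\kappa_i$ is singular. Let $K=\{\kappa_i\mid i\text{ is not a limit ordinal}\}$, and copy $R_0$ to a class $R$ of triples from $K$. For $\lambda\in K$, let $\hat\lambda$ be the next element of $K$, which is supercompact. As usual, we may use a global well-ordering to choose names and enumerations.

For $\lambda\in K$, we recursively define a poset $\bb P_\lambda$ and a $\bb P_\lambda$-name $\dot{\bb L}_\lambda$, each with two orders $\le$ and $\le^*$. Forcing is with respect to $\le$ unless we say otherwise. We maintain the following hypothesis.
\begin{itemize}
\item[$(*)_\lambda$] $|\bb P_\lambda|\le\lambda$, and $\bb P_\lambda$ forces that GCH holds and that the infinite regular cardinals up to $\lambda$ are the elements of $K\cap(\lambda+1)$.
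\end{itemize}
In $V^{\bb P_\lambda}$, let
\[
\bb L_\lambda=\bb A_\lambda\times\Coll(\lambda,<\hat\lambda)\times\bb Q^+_\lambda(\hat\lambda).
\]
The first factor is trivial unless $\lambda$ is the successor of a singular cardinal, and the last is trivial if $\lambda=\omega$. The two orders agree on the first two factors. We have:
\begin{itemize}
\item[(a)] if $q\le p$ in $\bb L_\lambda$, there is $r\le^*p$ with $r\le q$;
\item[(b)] $(\bb L_\lambda,\le^*)$ is $\theta$-complete for all regular $\theta<\lambda$, and it is $\lambda$-closed unless $\lambda$ is the successor of a singular cardinal;
\item[(c)] $\bb L_\lambda$ has size $\hat\lambda$ and is $\hat\lambda$-c.c.\ under both orders.
\end{itemize}
Here (a) and (b) follow from Lemmas \ref{ap} and \ref{basic}. Clause (c) is a $\Delta$-system argument, since conditions in $\bb Q^+_\lambda(\hat\lambda)$ that have the same height and agree on their common coordinates are $\le^*$-compatible.

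Conditions in $\bb P_\lambda$ are functions $p$ on $K\cap\lambda$ such that each $p(\rho)$ is a $\bb P_\rho$-name, of rank less than $\hat\rho$, for an element of $\dot{\bb L}_\rho$. Let $q\le p$ if:
\begin{itemize}
\item $q\rest\rho\Vdash q(\rho)\le p(\rho)$ for all $\rho$;
\item $q\rest\rho\Vdash q(\rho)\le^*p(\rho)$ for all but finitely many $\rho$.
\end{itemize}
Let $q\le^*p$ if the second clause holds for all $\rho$. This is a Magidor iteration (see \cite{gitik}). Its effect is to add the threads only modulo finite, an idea that we take from Cummings, Foreman, and Magidor \cite{cfm}. For $\delta\le\lambda$ in $K$, it factors in the usual way as $\bb P_\delta*\dot{\bb P}_{\delta,\lambda}$, where $\bb P_{\delta,\lambda}$ is the corresponding iteration over $K\cap[\delta,\lambda)$ formed in $V^{\bb P_\delta}$.

\begin{lemma}\label{tail}
Let $\theta<\lambda$ be in $K$, let $\delta=\hat\theta$, and assume $(*)_\rho$ for all $\rho\in K\cap\lambda$. The following hold in $V^{\bb P_\delta}$.
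\begin{enumerate}
\item If $q\le p$ in $\bb P_{\delta,\lambda}$, there is $r\le^*p$ with $r\le q$. Thus the identity is a projection from $(\bb P_{\delta,\lambda},\le^*)$ to $(\bb P_{\delta,\lambda},\le)$.
\item $(\bb P_{\delta,\lambda},\le^*)$ is $\theta$-complete.
\item If $\lambda=\hat\rho$ for some $\rho\in K$, then $(\bb P_{\delta,\lambda},\le^*)$ is $\lambda$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (a) at the finitely many exceptional coordinates.

For (2), let $\dot D_\rho$ name a witness to the $\theta$-completeness of $(\dot{\bb L}_\rho,\le^*)$. For a sequence $s$ of conditions, let $D(s)$ be the set of $p$ such that, for every $\rho$, $p\rest\rho$ forces that $p(\rho)\in\dot D_\rho(\langle s_i(\rho)\rangle_i)$. This set is dense and open for $\le^*$. Given a $D$-fast sequence, we define a lower bound $p$ one coordinate at a time. If $p\rest\rho$ is a $\le^*$-lower bound for the restrictions, then it forces that the $\rho$-th coordinates form a $\dot D_\rho$-fast sequence, and we let $p(\rho)$ name a $\le^*$-lower bound.

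For (3), we may assume that $\lambda>\delta$. Among any $\lambda$ conditions, $\lambda$ many have the same restriction $r$ to $\rho$. By (c), some $r'\le r$ forces that two particular ones have $\le^*$-compatible last coordinates. By (1), we may take $r'\le^*r$.
\end{proof}

We can now verify $(*)_\lambda$. If $\lambda=\hat\rho$, it follows from (a)--(c), since $\bb L_\rho$ adds no sequences of length less than $\rho$ and turns $\lambda$ into $\rho^+$. Suppose that $\lambda=\mu^+$ with $\mu$ singular. Then $|\bb P_\lambda|\le2^\mu=\lambda$. By Lemma \ref{tail}, for each $\theta\in K\cap\mu$, all $\theta$-sequences in $V^{\bb P_\lambda}$ are added by $\bb P_{\hat\theta}$, which has size less than $\mu$. So the cardinals and the continuum function below $\mu$ are as required, $\lambda$ remains regular, and $2^\mu=\mu^{\cf(\mu)}=\lambda$. Above $\mu$, GCH is preserved because $|\bb P_\lambda|\le\lambda$.

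Let $G$ be generic for the direct limit of the posets $\bb P_\lambda$, with restrictions $G_\lambda$. The tails are projections of increasingly strategically closed posets, so $V[G]=\bigcup_\lambda V[G_\lambda]$ satisfies ZFC by the usual argument. In $V[G]$, GCH holds, $\aleph_i=\kappa_i$ for all $i$, and $K$ is the class of infinite regular cardinals.

Given an uncountable $\lambda\in K$, we write $U=V[G_\lambda]$ and $V[G_{\hat\lambda}]=U[H\times Q]$. Here $H$ is generic for $\bb A_\lambda\times\Coll(\lambda,<\hat\lambda)$ and $Q$ is generic for $\bb Q_\lambda(\hat\lambda)$. The models $U$ and $V[G]$ have the same sequences of length less than $\lambda$. By Lemma \ref{tail} and (c), each subset of $\lambda$ in $V[G]$ lies in $U[H][Q\rest\xi]$ for some $\xi<\hat\lambda$. Also, $\lambda\in I[\lambda]$ in $U[H]$. In particular, $AP_\mu$ holds in $V[G]$ for every singular $\mu$.

We first find sets of prescribed type.

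\begin{lemma}\label{realize}
In $V[G]$, suppose that $\kappa<\lambda$ are regular, $S\subseteq S^\lambda_\kappa$ is stationary, and $F$ is a label for $(\kappa,\lambda)$. There is a coherent $\lambda$-labelling $L$ of $\lambda$ such that the set $T=\{\beta\in S\mid L(\beta)=F\}$ has type $\tp(S)\cap F$. In particular, $T$ is stationary.
\end{lemma}

\begin{proof}
We proceed by induction on $\lambda$. Choose $\xi$ with $S\in U':=U[H][Q\rest\xi]$, and let $L$ be the labelling added at coordinate $\xi$. By Lemma \ref{basic}, $L$ is $\bb Q_\lambda(1)$-generic over $U'$, and stationary subsets of $\lambda$ in $U'[L]$ remain stationary in $V[G]$. By Lemma \ref{upper}, $\tp(T)\subseteq\tp(S)\cap F$.

Conversely, suppose that $s\cup\{\lambda\}\in\tp(S)\cap F$, where $\theta:=\max(s)<\lambda$. We must show that $T^s$ is stationary in $U'[L]$. In $U'$, fix a condition $\ell_0\in\bb Q_\lambda(1)$ and a name $\dot C$ for a club. Apply Lemma \ref{chains} to the stationary set $S^s\subseteq S^\lambda_\theta$ to obtain $\langle M_i\mid i\le\theta\rangle$, with $\alpha_\theta\in S^s$ and all relevant objects in $M_0$.

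We choose a label $F_i$ for $(\cf(i),\lambda)$ for each limit $i\le\theta$. If $\theta=\kappa$, let $F_\theta=F$ and let $F_i=\top$ for $i<\theta$. If $\theta>\kappa$, let $\bar S=\{i\in S^\theta_\kappa\mid\alpha_i\in S\}$. Then $s\in\tp(\bar S)\cap F^\downarrow$, by (\ref{transfer}). By the induction hypothesis, there is a coherent $\theta$-labelling $\bar L$ of $\theta$, necessarily in $U$, such that $\bar T=\{i\in\bar S\mid\bar L(i)=F^\downarrow\}$ has $s$ in its type. Let
\[
F_i=\begin{cases}
F&\text{if }i\in\bar T,\\
\top&\text{if }\cf(i)\le\kappa\text{ and }i\notin\bar T,\\
\bar L(i)^\uparrow&\text{if }\kappa<\cf(i)<\theta,\\
\bot_{\theta,\lambda}&\text{if }i=\theta.
\end{cases}
\]
In either case, if $i\le\theta$ has uncountable cofinality, then $F_{i'}\tri F_i$ for club many $i'<i$. For $\cf(i)\le\kappa$, this holds because $F_{i'}=\top$ on a club. For $\cf(i)>\kappa$, it follows from Lemma \ref{labels}(3) and (4), because $\bar L(i')^\uparrow\subseteq F_{i'}$ for all limit $i'<\theta$. Also, each proper initial segment of $\langle F_i\rangle_i$ is in $M_0$. Indeed, it is definable from $F$ and initial segments of $\bar L$ and $\bar T$, and there are only $\theta<\lambda$ possibilities for the latter.

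Now define a decreasing sequence $\langle\ell_i\mid i\le\theta\rangle$. Let $\ell_{i+1}$ be the $<_\Theta$-least extension of $\ell_i$ that has height above $\alpha_i$ and forces some particular ordinal above $\alpha_i$ into $\dot C$. For limit $i$, let $\ell_i=\bigcup_{i'<i}\ell_{i'}\cup\{(\alpha_i,F_i)\}$. For $i<\theta$, the construction through stage $i+1$ is definable in $M_{i+1}$, so the heights converge to $\alpha_i$ at limit stages. By the previous paragraph, each $\ell_i$ is coherent. Finally, $\ell_\theta$ forces that $\alpha_\theta\in\dot C\cap\dot T^s$. Here, if $\theta>\kappa$, we use (\ref{transfer}) and the fact that $\ell_\theta$ puts $\alpha_i$ into $\dot T$ for all $i\in\bar T$.
\end{proof}

We turn to reflection, following the general plan of Magidor \cite{magidor}. Fix uncountable $\theta<\lambda$ in $K$, and let $\delta=\hat\theta$ and $V_1=V[G_\delta]$. We will lift an embedding with critical point $\delta$. To do so, we need the full threads at the coordinates in $[\delta,\lambda)$, and we must check that adding them is harmless.

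In $V_1$, let $\bb S=\bb P_{\delta,\hat\lambda}$. Write $q\le'p$ if $q\le p$ and $q\rest\lambda\le^*p\rest\lambda$. Then $(\bb S,\le')$ is forcing equivalent to $(\bb P_{\delta,\lambda},\le^*)*\dot{\bb L}_\lambda$, where $\bb L_\lambda$ is still computed in $U$. The identity is a projection from $(\bb S,\le')$ to $(\bb S,\le)$. We write $\Vdash'$ for forcing with respect to $\le'$.

\begin{lemma}\label{threads}
Let $J^*$ be $(\bb S,\le')$-generic over $V_1$, and let $J$ be its upward closure under $\le$. Every $f:\lambda\to\lambda$ in $V_1[J^*]$ is pointwise dominated by a function from $\lambda$ to $\lambda$ in $V_1[J]$. Hence $\lambda$ remains regular in $V_1[J^*]$, and the stationary subsets of $\lambda$ in $V_1[J]$ remain stationary there.
\end{lemma}

\begin{proof}
Work in $V_1$, and let $\dot\alpha$ be an $(\bb S,\le')$-name for an ordinal below $\lambda$. Say that $p$ \emph{bounds $\dot\alpha$ by $\beta$} if $q\Vdash'\dot\alpha<\beta$ for every $q\le p$. If such a $p$ is in $J$, then some $q\le p$ is in $J^*$, so the value of $\dot\alpha$ is less than $\beta$. It therefore suffices to show that the conditions bounding $\dot\alpha$ by some $\beta<\lambda$ are dense in $(\bb S,\le)$. For then, in $V_1[J]$, we can choose a bound for each value of a name for $f$.

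Let $\rho\in K\cap[\delta,\lambda]$ be supercompact in $V$. Let $\bb U_\rho$ be the set of restrictions $p\rest[\rho,\lambda]$, ordered by letting $t'\le t$ if, for each $\sigma$, every condition forces that $t'(\sigma)\le^*t(\sigma)$. By (b), $\bb U_\rho$ is $\rho$-strategically closed. The map $(r,t)\mapsto r^\frown t$ is a projection from $(\bb P_{\delta,\rho},\le^*)\times\bb U_\rho$ to $(\bb S,\le')$. To see this, suppose that $q\le'r^\frown t$. For $\sigma<\lambda$, let $t'(\sigma)$ name $q(\sigma)$ if $q(\sigma)\le^*t(\sigma)$, and $t(\sigma)$ otherwise. Treat $\sigma=\lambda$ in the same way after applying (a). Then $t'\le t$ and $(q\rest\rho)^\frown t'\le'q$.

By Lemma \ref{tail}(3) and Fact \ref{easton}, densely many $t\in\bb U_\rho$ therefore admit some $\beta<\lambda$ such that
\begin{equation}\label{dagger}
r^\frown t\Vdash'\dot\alpha<\beta\quad\text{for all }r\in\bb P_{\delta,\rho}.
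\end{equation}

Let $p\in\bb S$. If $\lambda$ is supercompact in $V$, take $\rho=\lambda$ and choose such a $t$ below $p\rest\{\lambda\}$. Any $q\le(p\rest\lambda)^\frown t$ satisfies $q\le'(q\rest\lambda)^\frown t$, so $(p\rest\lambda)^\frown t$ bounds $\dot\alpha$.

Suppose instead that $\lambda=\mu^+$ with $\mu$ singular. Choose an increasing sequence $\langle\rho_k\mid k<\cf(\mu)\rangle$ of cardinals as above, cofinal in $\mu$, with $\rho_0>\cf(\mu)$. Play the game of length $\cf(\mu)+1$ on $\bb U_{\rho_0}$, starting below $p\rest[\rho_0,\lambda]$, with Player II using a winning strategy. At his $k$-th move, Player I extends the coordinates in $[\rho_k,\lambda]$ to secure (\ref{dagger}) for $\rho_k$. We obtain $t$ and a single $\beta<\lambda$ such that (\ref{dagger}) holds of $\rho_k$ and $t\rest[\rho_k,\lambda]$ for every $k$. If $q\le(p\rest\rho_0)^\frown t$, choose $k$ such that the finitely many exceptional coordinates below $\lambda$ all lie below $\rho_k$. Then $q\le'(q\rest\rho_k)^\frown(t\rest[\rho_k,\lambda])$, so $q\Vdash'\dot\alpha<\beta$.
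\end{proof}

\begin{lemma}\label{reflect}
In $V[G]$, suppose that $\vec T=\langle T_\zeta\mid\zeta<\theta\rangle$ is a sequence of stationary sets, each contained in $S^\lambda_\kappa$ for some $\kappa$ with $(\kappa,\theta,\lambda)\in R$. Then they reflect at a common ordinal in $S^\lambda_\theta$.
\end{lemma}

\begin{proof}
Force with the quotient to obtain $J^*$ as in Lemma \ref{threads}, with $V_1[J]=V[G_{\hat\lambda}]$. Write $V_1[J^*]=W[Q]$, where $W$ is an extension of $V_1$ by
\[
\bb R=(\bb P_{\delta,\lambda},\le^*)*(\dot{\bb A}_\lambda\times\dot{\Coll}(\lambda,<\hat\lambda)).
\]
Let $\chi=\hat\lambda$. Then $|\bb R|\le\chi$, and the proof of Lemma \ref{tail}(2) gives a function $D$ witnessing that $\bb R$ is $\theta$-complete. So $V_1\subseteq U\subseteq U[H]\subseteq W$ all have the same $\theta$-sequences.

Choose $\xi\in[\lambda,\hat\lambda)$ with $\vec T\in U[H][Q\rest\xi]$. A bijection from $\xi$ to $\lambda$ in $U[H]$ turns $Q\rest\xi$ into a filter $g$ that is generic over $W$ for $\bb Q=\bb Q_\lambda(\lambda)^U$. We have $\vec T\in W[g]\subseteq V_1[J^*]$. By Lemma \ref{threads}, $\lambda$ is regular and each $T_\zeta$ is stationary in $W[g]$. Also, $S^\lambda_{<\theta}\in I[\lambda]$ there, by the witness from $U[H]$. Since $W[g]$ and $V[G]$ have the same $\theta$-sequences, it suffices to find the reflection point in $W[g]$.

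Let $E$, $e$, and $\bar L$ be given by Lemma \ref{collapse}. Let $\bb C\in W$ be the poset from Lemma \ref{fast}. Force over $W[g][E]$ with $\bb C\times\Coll(\theta,\chi)$, obtaining a model $N$ and a $D$-fast sequence $\vec p=\langle p_i\mid i<\theta\rangle$ that generates the $\bb R$-generic filter. None of the forcing over $V_1$ adds sequences of length less than $\theta$, so $\theta$-closed posets stay $\theta$-closed throughout. In particular, each $e^{-1}[T_\zeta]$ is stationary in $N$.

Since $\bb Q_\theta(1)\in V_1$ and $\bb C\in W$, the product lemma lets us rearrange these extensions. The labelling $\bar L$ is generic over $V_1$. The model $W[\vec p][\bar L]$ is an extension of $V_1[\bar L]$ by $\bb R*\dot{\bb C}$, which has a dense $\theta$-closed subset of size at most $\chi$. The model $N$ is an extension of $W[\vec p][\bar L]$ by the product of $\Coll(\theta,\chi)$ with the $\theta$-closed poset from Lemma \ref{collapse}(1). Two applications of Fact \ref{absorb} give
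\[
N=V_1[\bar L][h],\quad\text{where }h\text{ is }\Coll(\theta,\chi)\text{-generic over }V_1[\bar L].
\]

Let $V_0$ be the extension of $V[G_\theta]$ by the $\bb A_\theta$-generic filter. Then $V_1=V_0[G_{\bb D}]$, where $\bb D=\Coll(\theta,<\delta)\times\bb Q_\theta(\delta)$. The cardinal $\delta$ is supercompact in $V_0$, so fix $j:V_0\to M$ witnessing its $\chi$-supercompactness. The map $j$ fixes $\bb D$ pointwise. By Lemma \ref{basic}(1), $j(\bb D)=\Coll(\theta,<j(\delta))\times\bb Q_\theta(j(\delta))$ factors in $M$ as
\[
\bb D\times\bb Q_\theta(1)\times\Coll(\theta,\chi)\times\bb Z,
\]
where $\bb Z$ collects the remaining coordinates and is a projection of a $\theta$-closed poset. Let $Z$ be $\bb Z$-generic over $N$. We can lift $j$ to
\[
j:V_1\to M^1=M[G_{\bb D}][\bar L][h][Z].
\]
The model $M[G_{\bb D}][\bar L][h]$ is an extension of $M$ by a poset of size $\chi$, so it is closed under $\chi$-sequences in $N$. Thus $M^1$ contains $j\circ e$ and each $e^{-1}[T_\zeta]$. The latter sets are stationary in $N[Z]$ and hence in $M^1$. By applying $j$ to names, we also see that the pointwise images under $j$ of the $\theta$-sequences used below belong to the respective target models.

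For $i<\theta$, we have $\vec p\rest i\in V_1$ and $j(\vec p\rest i)=\langle j(p_{i'})\mid i'<i\rangle$. So $\langle j(p_i)\mid i<\theta\rangle$ is $j(D)$-fast and has a lower bound in $j(\bb R)$. Forcing below it, we lift $j$ to $j:W\to M^2$.

Next, let $\langle q_k\mid k<\theta\rangle$ generate $g$ as in Lemma \ref{collapse}(2), and let $\lambda^*=\sup(j[\lambda])<j(\lambda)$. Since $j$ is continuous at ordinals of cofinality less than $\theta$, the map $j\circ e$ is continuous and cofinal in $\lambda^*$. By Lemma \ref{labels}(4) and Lemma \ref{limit}, applied with $F=\bot_{\theta,\lambda}$, the following is true in $U$ and hence in $W$:
\begin{quote}
A decreasing $\theta$-sequence of square conditions in $\bb Q$, with heights strictly increasing to $\gamma$, has a lower bound provided that, for club many $\beta<\gamma$ and all $\xi<\beta$, the label $F$ given to $\beta$ at coordinate $\xi$ satisfies $F^\downarrow\ne\emptyset$.
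\end{quote}
By elementarity, this holds of $j(\bb Q)$ in $M^2$. The sequence $\langle j(q_k)\mid k<\theta\rangle$ satisfies its hypothesis, with the club $\{j(e(i))\mid i<\theta\text{ is a limit}\}$. Indeed, for each such $i$, we may apply $j$ to the conclusion of Lemma \ref{collapse}(2) for a condition $q_k$ of height above $e(i)$. Forcing below a lower bound, we lift $j$ to $j:W[g]\to M^3$.

Neither $\bb R$ nor $\bb Q$ adds $\theta$-sequences, so, by elementarity, $M^3$ and $M^1$ have the same $\theta$-sequences. Thus, in $M^3$, $\cf(\lambda^*)=\theta$ and each $e^{-1}[T_\zeta]$ is stationary. As $j\circ e$ maps this set into $j(T_\zeta)$, every member of $j(\vec T)=\langle j(T_\zeta)\mid\zeta<\theta\rangle$ reflects at $\lambda^*$. The lemma follows by elementarity.
\end{proof}

Lemma \ref{reflect} gives clause (3) of Theorem \ref{main} and shows that $\Refl(\kappa,\theta,\lambda)$ holds for all triples in $R$. Given a stationary $S\subseteq S^\lambda_\kappa$, apply Lemma \ref{realize} with $F=\bot_{\kappa,\lambda}$. If the resulting set $T$ reflects at an ordinal of cofinality $\theta<\lambda$, then $\{\kappa,\theta,\lambda\}\in\bot_{\kappa,\lambda}$ by Lemma \ref{upper}. Since $R$ is closed, $(\kappa,\theta,\lambda)\in R$. This proves clause (2) and completes the proof of clause (1).

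Finally, by clause (1) and Proposition \ref{zfc}, the type of a stationary subset of $S$ is a label contained in $\tp(S)$. By Lemma \ref{realize}, every such label occurs.
\end{proof}

\section{Bounded stationary reflection}\label{bounded}

For a stationary $S\subseteq\lambda$, let the \emph{spectrum} of $S$ be the set of $\theta$ such that $S$ reflects at stationarily many points of $S^\lambda_\theta$. The following observation is the reason that bounded stationary reflection cannot hold at $\aleph_{\omega+1}$ (cf.\ \cite{clh}).

\begin{proposition}\label{nomax}
If $\mu$ is singular and $\Refl(\mu^+)$ holds, then the spectrum of every stationary $S\subseteq\mu^+$ is non-empty and has no largest element. In particular, if $S\subseteq S^{\mu^+}_\kappa$, then the spectrum of $S$ is not bounded below $\kappa^{+\omega}$.
\end{proposition}

\begin{proof}
By intersecting with clubs, we see that every stationary set has stationarily many reflection points, and stationarily many of these share a cofinality. If $\theta$ is in the spectrum of $S$, apply this to the set of reflection points of $S$ in $S^{\mu^+}_\theta$. Its reflection points are reflection points of $S$ of cofinality greater than $\theta$.
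\end{proof}

Closed classes are easy to produce. If $\sqsubset$ is a transitive relation contained in $<$, then $\{(\kappa,\theta,\lambda)\mid\kappa\sqsubset\theta<\lambda\}$ is closed. This is because every interior element $\tau$ of a path reachable from $\{\kappa,\lambda\}$ satisfies $\kappa\sqsubset\tau$. In the corollaries below, we assume the hypotheses of Theorem \ref{main} on the ground model, and we describe relations on indices by the corresponding alephs.

\begin{corollary}\label{dense}
There is a class forcing extension in which, for every singular $\mu$, $\Refl(\mu^+)$ holds and, for every regular $\kappa<\mu$, each stationary subset of $S^{\mu^+}_\kappa$ has a stationary subset whose reflection points have exactly the cofinalities $\kappa^{+n}$, $0<n<\omega$.
\end{corollary}

\begin{proof}
Let $\kappa\sqsubset\theta$ iff $\kappa<\theta<\kappa^{+\omega}$, and apply Theorem \ref{main}.
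\end{proof}

The case $\kappa=\omega$ contains Theorem \ref{old}, and Proposition \ref{nomax} shows that the bound $\kappa^{+\omega}$ is optimal for every $\kappa$. If $\mu$ is a limit of singular cardinals, then, in this model, every stationary subset of $\mu^+$ has a stationary subset that fails to reflect at arbitrarily high cofinalities. Taking $\mu=\aleph_{\omega^2}$ answers the first of the two questions from the Introduction. Any other singular $\mu$ has the form $\kappa^{+\omega}$ with $\kappa$ regular, and for such $\mu$ this conclusion contradicts $\Refl(\mu^+)$, again by Proposition \ref{nomax}.

The second question also has a positive answer, in a global and dense form.

\begin{corollary}
There is a class forcing extension in which $\Refl(\mu^+)$ holds for every singular $\mu$ and, if $\mu>\aleph_\omega$, each stationary subset of $\mu^+$ has a stationary subset that reflects at no ordinal of cofinality at most $\aleph_{\omega+1}$.
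\end{corollary}

\begin{proof}
Let $R$ consist of the increasing triples $(\kappa,\theta,\mu^+)$ such that $\mu$ is singular, $\theta$ is the successor of a regular cardinal, and either $\mu=\aleph_\omega$ or $\theta>\aleph_\omega$. A move never inserts the successor of a singular cardinal. So, starting from $\{\kappa,\lambda\}$, every insertion uses a triple with last element $\lambda$, and it follows that $R$ is closed. Now apply Theorem \ref{main}.
\end{proof}

Finally, Proposition \ref{nomax} is the only restriction that $\Refl(\mu^+)$ places on a spectrum.

\begin{corollary}
Let $\gamma$ be a limit ordinal, let $i<\gamma$ be a non-limit ordinal, and let $B$ be a non-empty set of successor ordinals in $(i,\gamma)$ with no largest element. There is a class forcing extension in which $\Refl(\aleph_{\gamma+1})$ holds and each stationary subset of $S^{\aleph_{\gamma+1}}_{\aleph_i}$ has a stationary subset with spectrum $\{\aleph_k\mid k\in B\}$.
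\end{corollary}

\begin{proof}
For non-limit $k<k'<\gamma$, let $k\sqsubset k'$ iff $k\notin B\cup\{i\}$ or $k'\in B$. This relation is transitive, it has no maximal elements below $\gamma$, and the set of $k$ with $i\sqsubset k$ is $B$. Apply Theorem \ref{main}.
\end{proof}

\section{Questions}

Our final models contain no weakly inaccessible cardinals. The fact that $\lambda$ is a successor cardinal is used both to bound the size of labels and in Lemma \ref{threads}, so the following is left open.

\begin{question}
Relative to suitable large cardinals, does Theorem \ref{main} extend to triples that involve inaccessible cardinals?
\end{question}

Our proof also depends on approachability. In particular, it does not address the remaining question of \cite{lh}, which asks whether bounded stationary reflection at $\aleph_{\omega^2+1}$ is consistent with the failure of $AP_{\aleph_{\omega^2}}$. More generally, we ask the following.

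\begin{question}
Which closed classes can be realized together with GCH and the failure of $AP_\mu$ at a prescribed singular cardinal $\mu$?
\end{question}

\end{document}
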